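\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\hL}{\widehat L}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Reductions of the Drinfeld--Sokolov equations]{Reductions of the Drinfeld--Sokolov equations and algebraic independence of their solutions}
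\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every reduction of a dispersive generalized Drinfeld--Sokolov equation is governed, up to finitely many parameters, by a Lie subalgebra of the loop algebra preserved by the Lax pair. We deduce that any number of generic solutions are differentially algebraically independent, unless two of them are related by a Darboux transformation. In the principal case we classify the types of the reductions retaining an arbitrary function by foldings of the affine Dynkin diagram.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

Drinfeld and Sokolov \cite{DS85} attached a hierarchy of equations of KdV type to each affine Kac--Moody algebra. Their construction was extended to other gradings in \cite{dGHM92}, and De Sole, Kac and Valeri \cite{DSKV13} developed it within the theory of classical affine $W$-algebras. A guiding principle of the subject is that all the information is contained in the Lax operator. For the $W$-algebras of $\mf{gl}_N$ this principle led to formulas for the Lax operator in terms of generators, found in \cite{DSKV16} in the classical affine case and by De Sole, Fedele and Valeri \cite{DSFV18} in the quantum finite case.

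For the integrable equations themselves, the principle raises two questions. The first is the \emph{reduction problem}: which differential constraints are compatible with the equation? The standard constraints which leave some arbitrary functions free can be seen on the Lax operator. It may be invariant under a reduction group \cite{Mik81,LM05}, or triangular, or come from a curve covering the line of the spectral parameter \cite{KN80}. One asks whether there are constraints which the Lax operator does not see. The second question is which differential equations can relate several solutions. Miura maps, B\"acklund transformations and nonlinear superposition formulas are relations of this kind, and again one asks whether they must come from the Lax operator. We answer both questions, up to finitely many parameters, in all Lie types.

\medskip

Let us describe the setting. A Drinfeld--Sokolov equation has the form
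\begin{equation}\label{eq:intro}
[\partial_x+\Lambda+q,\;\partial_t+V]=0\,,
\end{equation}
where $\Lambda$ is a semisimple element of a graded loop algebra $L$, the element $q$ consists of $r$ unknown functions, and $V$ is a differential polynomial in $q$ with values in $L$. We assume that the equation is \emph{dispersive}: roughly, all the branches of its linear dispersion relation have the same order, larger than $1$ (Definition \ref{def:datum}). The KdV, Boussinesq and nonlinear Schr\"odinger equations are dispersive. So are infinitely many members of the hierarchy of $\mc W(\mf g,f)$, for every simple $\mf g$ and every nilpotent $f$ of semisimple type.

Fix a differential field $k$, for instance $\mb C$ or $\mb C(x,t)$. An irreducible system of algebraic differential constraints over $k$, compatible with \eqref{eq:intro}, is the same thing as the differential field $K=k\langle q\rangle$ generated by a solution. The number of arbitrary functions which it leaves free is the differential transcendence degree $\delta$ of $K$ over $k$. We call $q$ \emph{generic} if $\delta=r$. For KdV this just means that $q$ satisfies no algebraic ordinary differential equation in $x$ over $k$.

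\medskip

Our main result is Theorem \ref{thm:main}. It attaches to every solution a Lie subalgebra $\mf e$ of the completed loop algebra over $K$, preserved by the Lax pair. The infinitesimal dressing transformations coming from $\mf e$ fill the tangent space of the reduction up to a finite dimensional space, and $\delta$ is read off from the size of $\mf e$. Moreover $\mf e$ has many elements which are polynomial in the spectral parameter. In particular, if $0<\delta<r$, the Lax pair preserves a Lie algebra of polynomial loops of infinite dimension and infinite codimension. Only the single equation \eqref{eq:intro} is assumed, not the whole hierarchy, and the order of the constraints is arbitrary.

There are two main consequences. Theorem \ref{thm:indep} says that generic solutions $q_1,\dots,q_n$ of dispersive equations attached to simple Lie algebras satisfy an algebraic differential relation only if two of their Lax pairs are gauge equivalent by a rational function of the spectral parameter. The equations may differ from each other. Thus there is no superposition formula among three or more pairwise unrelated generic solutions. It also follows that any nonconstant differential function of a generic $q$ determines $q$ up to finitely many parameters (Corollary \ref{cor:one}). Theorem \ref{thm:fold} concerns the original equations of \cite{DS85}. It shows that the types of the reductions with $\delta\geq1$ are certain explicit partitions of the affine Dynkin diagram into $\delta+1$ blocks. For example, a solution of a Drinfeld--Sokolov equation of type $E_8$ is either generic or generates a field of finite transcendence degree.

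\medskip

The closest earlier results known to us are those of Igonin \cite{Igo06} and Igonin and Manno \cite{IM18}. They give necessary conditions, in terms of fundamental Lie algebras, for two scalar evolution equations to be connected by a B\"acklund transformation. For ordinary differential equations, a counterpart of Theorem \ref{thm:indep} is the independence of generic Painlev\'e transcendents proved by Nagloo and Pillay \cite{NP14}.

We borrow the formal diagonalization from \cite{DS85} and the dressing transformations from \cite{ZS79}. Lemma \ref{lem:jets} is an infinitesimal form of the description of the space of jets as a homogeneous space in \cite{FF95,BZF01}. The use of Goursat's lemma for algebraic independence follows Kolchin \cite{Kol68}. The new step is Proposition \ref{prop:key}, which turns the tangent space of an arbitrary reduction into a Lie algebra. It expresses the fact that a dispersion law of order larger than $1$ is not additive, a theme which goes back to Zakharov and Schulman \cite{ZS80}.

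We do not classify the solutions with $\delta=0$, such as the finite gap and Painlev\'e solutions. Nor do we treat non-dispersive flows, non-semisimple $\Lambda$, or transformations which change $x$ and $t$.

\medskip

Section \ref{sec:2} recalls the equations. Section \ref{sec:3} introduces the dressing vector fields and states the main theorem. After the preliminary lemmas of Section \ref{sec:4}, we prove it in Section \ref{sec:5}. Section \ref{sec:6} deals with several solutions, Section \ref{sec:7} with the principal case, and Section \ref{sec:8} with two examples. We work over an algebraically closed field $\mb F$ of characteristic $0$.

\section{Drinfeld--Sokolov equations}\label{sec:2}

\subsection{The data}\label{sec:2.1}

Let $L=\bigoplus_{j\in\mb Z}L_j$ be a graded Lie algebra with finite dimensional components. We assume given an invertible operator $z$ on $L$, of degree $d>0$, such that $[z\xi,\eta]=z[\xi,\eta]$. Thus $L$ is a Lie algebra over $\mb F[z^{\pm1}]$.

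For a commutative $\mb F$-algebra $K$ we write $X_K=X\otimes K$. We let $\hL_K$ be the Lie algebra of series $\sum_{j\leq N}\xi_j$ with $\xi_j\in (L_j)_K$. The degree and the leading term of a series refer to its highest nonzero component, and the topology is the one defined by the degree. For a subspace $X\subset\hL_K$ we denote by $X_{\leq j}$ the set of its elements of degree at most $j$, and we put $\gr X=\bigoplus_j X_{\leq j}/X_{<j}\subset L_K$. An additive operator has \emph{order} $\leq n$ if it raises degrees by at most $n$.

\begin{definition}\label{def:datum}
A \emph{Drinfeld--Sokolov datum} consists of $L$ and the following objects.
\begin{enumerate}[(i)]
\item An element $\Lambda\in L_\ell$, $\ell>0$, such that $L=\mf c\oplus\mf m$, where $\mf c=\Ker\ad\Lambda$ and $\mf m=[\Lambda,L]\neq0$.
\item A graded subalgebra $L_+=\mf n\oplus L_{\geq0}$, where $\mf n\subset L_{<0}$ is finite dimensional and $\mf n\cap\mf c=0$.
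\item A graded subspace $Q\subset\mf n\oplus\mf m_0$ such that
\begin{equation}\label{eq:Q}
L_+\cap L_{<\ell}=[\Lambda,\mf n]\oplus\mf c_0\oplus Q\,.
\end{equation}
\item An element $A$ of the center of $\mf c$.
\end{enumerate}
We put $r=\dim Q$, and we denote by $a$ and $b$ the restrictions of $\ad\Lambda$ and $\ad A$ to $\mf m$. The operator $a$ is invertible. The datum is \emph{dispersive}, of order $m/\ell$, if $A\in L_m$ with $m>\ell$ and $b^\ell a^{-m}$ is diagonalizable with nonzero eigenvalues. It is \emph{simple} if $L\otimes_{\mb F[z^{\pm1}]}\mb F(z)$ is an absolutely simple Lie algebra.
\end{definition}

Note that $[\mf c,\mf m]\subset\mf m$, and that \eqref{eq:Q} forces $\mf c_j=0$ for $0<j<\ell$. We let $\pi_0:L\to\mf m$ be the projection along $\mf c$.

\subsection{The Lax pair}\label{sec:2.2}

Let $\mc V$ be the algebra of differential polynomials in the coordinates of an element $q$ of $Q$. We give weight $(n+1)\ell-i$ to the $n$-th derivative of a coordinate along $Q_i$. The following facts are standard \cite{DS85,dGHM92,DSKV13}.

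\begin{proposition}\label{prop:DS}
\begin{enumerate}[(a)]
\item There are unique $\Theta,h\in\hL_{\mc V}$ of negative degree, with components in $\mf m$ and in $\mf c$ respectively, such that
$$
\partial+\Lambda+q=g(\partial+\Lambda+h)\,,\qquad g=e^{\ad\Theta}\,.
$$
The component $\Theta_{-j}$ has weight $j$, and the part of $\Theta$ linear in $q$ is
\begin{equation}\label{eq:lin}
\sum_{n\geq0}(-a)^{-n-1}\pi_0(q^{(n)})\,.
\end{equation}
\item There is a unique $V\in (L_+)_{\mc V}$ such that $V-g(A)$ has negative degree and $[\partial+\Lambda+q,V]\in Q_{\mc V}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The component of degree $\ell-j$ of the equation in (a) expresses $[\Lambda,\Theta_{-j}]-h_{\ell-j}$ through terms found earlier. This gives existence, uniqueness and homogeneity. Since $Q\subset\mf n\oplus\mf m_0$, the series $h$ has negative degree. Linearizing gives $(a+\partial)\Theta=-\pi_0(q)$, whence \eqref{eq:lin}.

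Put $\mc L=\partial+\Lambda+q$. It commutes with $g(A)$, so its bracket with the part of $g(A)$ of nonnegative degree lies in $L_+\cap L_{<\ell}$. By \eqref{eq:Q} and descending induction on the degree, there is exactly one way of adding an element of $\mf n_{\mc V}$ to this part so that the result $V$ satisfies $[\mc L,V]\in(\mf c_0\oplus Q)_{\mc V}$. The elements $[\mc L,V]$ and $g^{-1}[\mc L,V]=[\partial+\Lambda+h,g^{-1}V-A]$ have the same component of degree $0$. The $\mf c$-component of the second has negative degree. Hence $[\mc L,V]\in Q_{\mc V}$.
\end{proof}

The \emph{Drinfeld--Sokolov equation} of the datum is the evolution equation $\partial_tq=[\partial_x+\Lambda+q,V]$, that is, \eqref{eq:intro}.

\begin{example}\label{ex:principal}
Let $L$ be the derived algebra of an affine Kac--Moody algebra, modulo its center. Let $e_i,f_i,h_i$, $i\in I$, be its Chevalley generators, and use the principal grading, so that $L_0=\mf h$ is the Cartan subalgebra. Take $\Lambda=\sum_ie_i$. Then $\mf c$ is a Cartan subalgebra of the loop algebra, $\mf c_0=0$, and $\dim\mf m_j=|I|-1$ for all $j$; see \cite{DS85} and \cite[Ch.~14]{Kac90}. We call these data \emph{principal}. The choice $L_+=L_{\geq0}$, $Q=\mf h$ gives the \emph{modified} equations, and a maximal parabolic subalgebra $L_+$ gives the equations of KdV type. The datum is dispersive when $A$ is regular of degree $m>1$. In the untwisted case a nonzero $A\in\mf c_m$ is regular whenever $m$ is prime to the Coxeter number \cite{Kos59}.
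\end{example}

\begin{example}\label{ex:W}
Let $\mf g=\bigoplus_j\mf g[j]$ be a simple Lie algebra with the Dynkin grading of an $\mf{sl}_2$-triple, with $f\in\mf g[-1]$ and $e\in\mf g[1]$. Let $\mf g[N]$ be the top component. Suppose that $f$ is of semisimple type: $\Lambda=f+zs$ is semisimple and nonzero for some $s\in\mf g[N]$. Grade $L=\mf g[z^{\pm1}]$ by $\deg\mf g[j]=-2j$ and $\deg z=2N+2$, and take
$$
L_+=\mf g\otimes\mb F[z]\,,\qquad Q=(\mf g^e[0]\cap\mf m)\oplus\mf g^e[>0]\,.
$$
We obtain the equations attached to the classical affine $W$-algebra $\mc W(\mf g,f)$ \cite{dGHM92,DSKV13}, with the fields along $\mf c_0$, which do not evolve, set to zero. The datum is dispersive for $A=z^j\Lambda$, $j\geq1$. The case $f=0$ contains the nonlinear Schr\"odinger system and its multicomponent versions.
\end{example}

The data in both examples are simple. We can also form the direct sum of several data. To do so, we rescale the gradings so that the numbers $\ell$ agree, and replace the operators $z$ by powers of the same degree. A direct sum of dispersive data of the same order is dispersive.

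\subsection{Solutions}\label{sec:2.3}

By a differential field we mean an extension of $\mb F$ with two commuting $\mb F$-derivations $\partial_x,\partial_t$. Fix such a field $k$ and a solution $q$ of \eqref{eq:intro} in an extension of $k$. The field $K=k\langle q\rangle$ generated by the coordinates of $q$ and their $x$-derivatives is stable under $\partial_t$. Let $\delta$ be its differential transcendence degree over $k$ with respect to $\partial_x$. By \cite[Ch.~II]{Kol73},
\begin{equation}\label{eq:growth}
\operatorname{tr.deg}_k k(q,q',\dots,q^{(n)})=\delta n+O(1)\,.
\end{equation}

We evaluate $g$, $h$ and $V$ at the solution, and put
$$
\nabla_x=\partial_x+\ad(\Lambda+q)\,,\quad\nabla_t=\partial_t+\ad V\,,\quad R=g(\Lambda)\,,\quad R_A=g(A)\,.
$$
We have $\hL_K=Z\oplus M$, where $Z=g(\widehat{\mf c}_K)$ is the kernel of $\ad R$ and $M=g(\widehat{\mf m}_K)$ is its image. Let $\pi$ be the projection onto $M$ along $Z$.

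Write $g^{-1}(\partial_t+V)=\partial_t+A+h'$, where $h'$ has negative degree. Equation \eqref{eq:intro} gives $(a+\partial_x+\ad h)\pi_0(h')=0$, so $\pi_0(h')=0$. Therefore
\begin{equation}\label{eq:normal}
\nabla_x=\ad R+\epsilon_x\,,\qquad\nabla_t=\ad R_A+\epsilon_t\,,
\end{equation}
where $\epsilon_x$ and $\epsilon_t$ have order $\leq0$, and the four operators on the right commute and preserve $Z$ and $M$.

In particular $\nabla_x$ is bijective on $M$ and raises degrees by exactly $\ell$. So $M$ is a vector space over the skew field $\mb E=K((\partial^{-1}))$ of pseudodifferential operators, with $\partial$ acting as $\nabla_x$. If $E\subset M$ is an $\mb E$-subspace, a lift of a homogeneous basis of $\gr_0E\oplus\dots\oplus\gr_{\ell-1}E$ is an $\mb E$-basis of $E$. It follows that $E$ is closed, and that $\mb E$-linear operators on $M$ have finite order.

\section{The Lax pair and the reductions}\label{sec:3}

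\subsection{Dressing vector fields}\label{sec:3.1}

Let $\mc J$ be the space of derivations $y:\mc V\to K$, that is, of arbitrary sequences $y(q^{(n)})\in Q_K$. We say that $y$ has degree $\leq-j$ if it kills all the variables of weight less than $j$. The tangent space of the reduction defined by $q$ is
$$
\mc D=\Der_k(K)\subset\mc J\,.
$$
It is closed, since it is cut out by the differentials of the relations satisfied by $q$. Any given element of $K$ is killed by all $v\in\mc D$ of sufficiently low degree.

For $y\in\mc J$ put $\theta_y=\sum_{n\geq0}\frac1{(n+1)!}(\ad\Theta)^ny(\Theta)$ and $\xi_y=\pi(\theta_y)\in M_{<0}$. Differentiating the exponential, we find
\begin{equation}\label{eq:var}
y(R)=[\xi_y,R]\,,\qquad y(R_A)=[\xi_y,R_A]\,.
\end{equation}
Both elements lie in $M$. Let also
$$
\Gamma=M\cap\big((L_+)_K+Z_{<0}\big)\,.
$$

\begin{lemma}\label{lem:jets}
The map $y\mapsto\xi_y$ preserves degrees, its image $\xi_{\mc J}$ contains $M_{\leq j}$ for $j\ll0$, and $M=\Gamma\oplus\xi_{\mc J}$. Moreover $\dim_{\mb E}M=r$.
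\end{lemma}
\begin{proof}
The kernel of $\pi_0$ on $L_+\cap L_{<\ell}$ is $\mf c_0$. So $\pi_0$ is injective on $\mf n$ and on $Q$, and \eqref{eq:Q} gives
$$
\mf m_{[0,\ell)}\oplus\pi_0\mf n=a\pi_0\mf n\oplus\pi_0Q\,.
$$
Comparing dimensions proves the last claim. By induction on $n$ we also get
$$
\mf m_{[-n\ell,0)}\oplus a^{-n}\pi_0\mf n=\pi_0\mf n\oplus a^{-1}\pi_0Q\oplus\dots\oplus a^{-n}\pi_0Q\,,
$$
and hence $\mf m_{<0}=\pi_0\mf n\oplus\bigoplus_{n\geq0}a^{-n-1}\pi_0Q$.

If $y$ has degree $\leq-j$, then by homogeneity so has $\xi_y$, and its component of degree $-j$ is obtained by applying $y$ to \eqref{eq:lin}. Thus $y\mapsto\xi_y$ induces an isomorphism of $\gr\mc J$ onto a complement of $\pi_0\mf n_K$ in $(\mf m_{<0})_K$. By completeness, the map preserves degrees, its image contains $M_{\leq j}$ for $j\ll0$, and $M_{<0}=\pi(\mf n_K)\oplus\xi_{\mc J}$. Finally, $\hL_K=(L_+)_K+Z_{<0}+M_{<0}$ gives $M=\Gamma+M_{<0}$, and clearly $\Gamma\cap M_{<0}=\pi(\mf n_K)$.
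\end{proof}

For $\xi\in M$, the \emph{dressing vector field} $v_\xi\in\mc J$ is the unique $y$ such that $\xi-\xi_y\in\Gamma$. Thus $v_\xi(R)=[\xi_-,R]$, for a splitting $\xi=\xi_-+\xi_+$ with $\xi_-$ of negative degree and $\xi_+\in(L_+)_K$.

\subsection{The main theorem}\label{sec:3.2}

\begin{theorem}\label{thm:main}
Let $q$ be a solution of a dispersive Drinfeld--Sokolov equation, and let $K=k\langle q\rangle$. There is an $\mb E$-subspace $E\subset M$, of dimension $\delta$, with the following properties.
\begin{enumerate}[(a)]
\item Let $Z'=\{\zeta\in Z\mid[\zeta,E]\subset E\}$. Then $\mf e=E\oplus Z'$ is a Lie subalgebra of $\hL_K$ over $K$, stable under $\nabla_x$ and $\nabla_t$.
\item The dressing vector fields $v_\xi$, $\xi\in E$, form a subspace of finite codimension of $\Der_k(K)$.
\item Let $\mf e_+=\mf e\cap(L_+)_K$. Then $\mf e_++(\hL_K)_{<0}$ contains a subspace of finite codimension of $E$. In particular $\gr_j\mf e_+\supset\gr_jE$ for $j\gg0$.
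\end{enumerate}
\end{theorem}

If $0<\delta<r$, then $0\neq E\neq M$. In this case $\mf e_+$ is a subalgebra of $(L_+)_K$ of infinite dimension and infinite codimension, preserved by the Lax pair.

\section{The tangent space of a reduction: preliminary lemmas}\label{sec:4}

In this section the datum need not be dispersive. The symbol $\nabla$ stands for $\nabla_x$ or $\nabla_t$.

\subsection{The operators $D_\chi$}\label{sec:4.1}

Put
$$
T=\xi_{\mc D}\oplus Z_{<0}\oplus(L_+)_K\subset\hL_K\,.
$$
The sum is direct by Lemma \ref{lem:jets} and because $\mf n\cap\mf c=0$. For $\chi=\xi_v+\zeta+p\in T$ we define
$$
D_\chi=v-\ad(\xi_v+\zeta)\,,
$$
where $v$ acts on the coefficients. This is a derivation of the Lie ring $\hL_K$. It depends $K$-linearly on $\chi$, and it has order $\leq0$ whatever the degree of $\chi$. By \eqref{eq:var} it kills $R$, so it preserves $Z$ and $M$.

\begin{lemma}\label{lem:D}
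Let $\chi,\chi'\in T$.
\begin{enumerate}[(a)]
\item We have $\nabla\chi\in T$ and $[\nabla,D_\chi]=D_{\nabla\chi}$.
\item The element $\chi''=D_\chi\chi'-D_{\chi'}\chi+[\chi,\chi']$ lies in $T$, and $[D_\chi,D_{\chi'}]=D_{\chi''}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following criterion. Suppose that $w\in\mc D$ and $\vartheta\in\hL_K$, that $w-\ad\vartheta$ kills $R$, and that the $Z$-component of $\vartheta$ has negative degree. Then $\pi\vartheta=\xi_w$, because $\ad R$ is injective on $M$. Hence $\vartheta\in T$ and $D_\vartheta=w-\ad\vartheta$.

Write $\chi=\theta+p$ with $\theta=\xi_v+\zeta$. Write $\nabla=\partial+\ad U$, where $U$ is $\Lambda+q$ or $V$. Then
$$
[\nabla,D_\chi]=[\partial,v]-\ad\big(\nabla\theta+v(U)\big)\,.
$$
This operator kills $R$, and $[\partial,v]\in\mc D$ since $\partial k\subset k$. The $Z$-component of $\nabla\theta$ has negative degree by \eqref{eq:normal}. The same holds for $v(q)$, since $Q\subset\mf n\oplus\mf m_0$. It also holds for $v(V)$, since $V-R_A$ has negative degree and $v(R_A)\in M$. So the criterion applies. As $\nabla p$ and $v(U)$ lie in $(L_+)_K$, we obtain (a).

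With the same notation for $\chi'$, we have $[D_\chi,D_{\chi'}]=[v,v']-\ad\theta''$, where $\theta''=v(\theta')-v'(\theta)-[\theta,\theta']$ has negative degree. The criterion applies again. Expanding the definition of $\chi''$ gives
$$
\chi''-\theta''=v(p')-v'(p)+[p,p']\in(L_+)_K\,,
$$
which proves (b).
\end{proof}

\subsection{The subspace $E$}\label{sec:4.2}

Let $S=T\cap M=\Gamma\oplus\xi_{\mc D}$. It is stable under $\nabla_x$ and $\nabla_t$ by Lemma \ref{lem:D}. We define
\begin{equation}\label{eq:E}
E=\{\xi\in M\mid\nabla_x^{-n}\xi\in S\text{ for all }n\geq0\}\subset S\,.
\end{equation}

\begin{lemma}\label{lem:E}
The space $E$ is an $\mb E$-subspace of dimension $\delta$, stable under $\nabla_t$, and $E_{\leq j}=S_{\leq j}$ for $j\ll0$. The subspace $(E\cap\Gamma)+E_{<0}$ has finite codimension in $E$, and the fields $v_\xi$, $\xi\in E$, form a subspace of finite codimension of $\mc D$.
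\end{lemma}
\begin{proof}
By Lemma \ref{lem:jets}, for $j\ll0$ the space $S_{\leq j}$ is the image of $\mc D_{\leq j}$, so it is closed. The operator $a$ embeds $\gr_{j-\ell}S$ in $\gr_jS$. These spaces are finite dimensional, so the embedding is bijective for $j\ll0$. By completeness there is $j_0<0$ such that $\nabla_x:S_{\leq j-\ell}\to S_{\leq j}$ is bijective for all $j\leq j_0$. It follows that $E_{\leq j_0}=S_{\leq j_0}$, and that $E$ is the increasing union of the spaces $\nabla_x^nS_{\leq j_0}$. Hence $E$ is an $\mb E$-subspace. It is stable under $\nabla_t$ by \eqref{eq:E}.

The codimension of $\mc D_{<-n}$ in $\mc D$ equals the transcendence degree over $k$ of the field generated by the variables of weight $\leq n$. By \eqref{eq:growth} it is $\delta n/\ell+O(1)$. Computed in $S$, it is $(\dim_{\mb E}E)\,n/\ell+O(1)$. So $\dim_{\mb E}E=\delta$.

The space $S/(\Gamma+S_{\leq j_0})$ is finite dimensional, and $S_{\leq j_0}\subset E\subset S$. This gives the last two claims.
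\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:5}

From now until the end of this section the datum is dispersive, and $E$ is given by \eqref{eq:E}.

\subsection{The effect of dispersion}\label{sec:5.1}

\begin{proposition}\label{prop:key}
We have $D_\xi E\subset E$ for every $\xi\in E$.
\end{proposition}
\begin{proof}
Consider the $K$-bilinear map
$$
B:E\times E\to M/E\,,\qquad B(\xi,\eta)=D_\xi\eta\bmod E\,.
$$
We give $M/E$ the quotient filtration, which is separated because $E$ is closed. By Lemma \ref{lem:D}(a),
\begin{equation}\label{eq:leib}
\nabla B(\xi,\eta)=B(\nabla\xi,\eta)+B(\xi,\nabla\eta)\,.
\end{equation}
Suppose that $B\neq0$. Since every $D_\xi$ has order $\leq0$, the integers $\deg B(\xi,\eta)-\deg\eta$ have a maximum $s\leq0$. For each $\xi\in E$, the map $B(\xi,\cdot)$ induces a $K$-linear map of degree $s$,
$$
\sigma(\xi):\gr E\to\gr(M/E)\,,
$$
and these maps are not all zero. We reach a contradiction in two steps.

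\smallskip
\emph{Step 1: $\sigma(\xi)=0$ if the degree of $\xi$ is low enough.}
The term $B(\nabla_x\xi,\eta)$ in \eqref{eq:leib} has degree less than $\deg\eta+s+\ell$. Hence $\sigma(\xi)$ commutes with $a$. Choose finitely many $\eta_i\in E$ whose leading terms generate $\gr E$ over $K[a^{\pm1}]$. If $\xi$ has low degree, then $\xi=\xi_v$ with $v\in\mc D$ of the same degree, and $D_\xi=v-\ad\xi$. Once this degree is low enough, $\deg\xi<s$ and $v$ kills the finitely many coordinates of each $\eta_i$ in degrees $\geq\deg\eta_i+s$. Then $\sigma(\xi)$ vanishes on the generators, so it is zero.

\smallskip
\emph{Step 2: if $\sigma(\xi)=0$, then $\sigma(\nabla_x\xi)=0$.}
The operator $b^\ell a^{-m}$ has degree $0$ and commutes with $a$, so it has finitely many eigenvalues. Letting $\lambda$ run over the distinct ones, put
$$
F(X,Y)=\prod_\lambda(Y^\ell-\lambda X^m)\,,\qquad F_{ij}=\frac{\partial_X^i\partial_Y^jF}{i!\,j!}\,.
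$$
Give $X$ and $Y$ the weights $\ell$ and $m$, and let $w$ be the weight of $F$. We have $F(a,b)=0$. On the eigenspace of $\lambda$, the operator $F_{10}(a,b)$ is a power of $a$ multiplied by $-m\lambda\prod_{\mu\neq\lambda}(\lambda-\mu)\neq0$. So it is invertible, and it maps $\gr E$ onto itself.

Expand $F(\nabla_x,\nabla_t)$ by Taylor's formula, using \eqref{eq:normal}. The term $F(\ad R,\ad R_A)$ vanishes on $M$. Hence $F(\nabla_x,\nabla_t)$ has order $\leq w-\ell$ on $M$, and therefore on $E$ and on $M/E$. On the other hand, \eqref{eq:leib} gives
$$
F(\nabla_x,\nabla_t)B(\xi,\eta)=\sum_{i,j}B\big(\nabla_x^i\nabla_t^j\xi,\;F_{ij}(\nabla_x,\nabla_t)\eta\big)\,.
$$
Take the components of degree $\deg\eta+s+w-\ell$. The left side and the term $(i,j)=(0,0)$ contribute nothing, because $\sigma(\xi)=0$. If $(i,j)$ is neither $(0,0)$ nor $(1,0)$, then $F_{ij}$ has weight less than $w-\ell$, because $m>\ell$. These terms contribute nothing either. What remains is $\sigma(\nabla_x\xi)\circ F_{10}(a,b)=0$ on $\gr E$, so $\sigma(\nabla_x\xi)=0$.

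\smallskip
Every element of $E$ is obtained by applying a power of $\nabla_x$ to an element of arbitrarily low degree. So $\sigma=0$, a contradiction.
\end{proof}

\subsection{A continuation lemma}\label{sec:5.2}

The space $E$ need not be stable under $z$. The next lemma nevertheless allows us to extend identities from low degrees to all degrees. Let $\mc R$ be the ring of operators on $M$ generated by the $K$-linear operators of finite order which commute either with $z$ or with $\nabla_x$.

\begin{lemma}\label{lem:cont}
If $P\in\mc R$ kills $M_{\leq j}$ for some $j$, then $P=0$.
\end{lemma}
\begin{proof}
Let $\tau(P)=z^{-1}Pz$. We claim that, for every $N$, the operators $\tau^i(P)$, $i\in\mb Z$, span a finite dimensional $\mb F$-space modulo operators of order $\leq-N$. This property passes to sums and products, and it is obvious if $P$ commutes with $z$.

Suppose that $P$ commutes with $\nabla_x$. Then so do all the $\tau^i(P)$, and the leading symbol of $P$ commutes with $a$. Hence $\tau^\ell$ acts on this symbol as conjugation by $u=z^\ell a^{-d}$. The operator $u$ on $\mf m$ is invertible, has degree $0$ and commutes with $a$, so it satisfies a polynomial equation over $\mb F$. Therefore there is $c\in\mb F[X]$ with $c(0)\neq0$, independent of $P$, such that $c(\tau)$ lowers the order of $P$. Taking powers of $c$ proves the claim.

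Now let $\eta\in M$, and choose $i_0$ with $z^{i_0}\eta\in M_{\leq j}$. Then $\tau^i(P)\eta=0$ for $i\leq i_0$. Modulo operators of order $\leq-N$, the span of these $\tau^i(P)$ is finite dimensional and stable under $\tau^{-1}$. It is then stable under $\tau$, so it contains $P$. Thus $\deg P\eta\leq\deg\eta-N$ for all $N$.
\end{proof}

\subsection{End of the proof}\label{sec:5.3}

The dimension of $E$ and part (b) are in Lemma \ref{lem:E}. The space $Z'$ is a subalgebra, and it is stable under $\nabla$ because $E$ is. To prove (a) we must show that $[\xi,\eta]\in E\oplus Z'$ for $\xi,\eta\in E$.

By Proposition \ref{prop:key}, $D_\xi\eta-D_\eta\xi$ lies in $E$. Lemma \ref{lem:D}(b) then shows that $[\xi,\eta]\in T$, and that
$$
D_{[\xi,\eta]}=[D_\xi,D_\eta]-D_{D_\xi\eta-D_\eta\xi}
$$
preserves $E$. Fix $\xi$, and suppose first that $\eta$ has low degree. Then $\zeta=(1-\pi)[\xi,\eta]$ lies in $Z_{<0}\subset T$. So $\pi[\xi,\eta]$ is an element of $S$ of low degree, and it lies in $E$ by Lemma \ref{lem:E}. It follows that $D_\zeta=-\ad\zeta$ preserves $E$, that is, $\zeta\in Z'$.

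Let $p:M\to E$ be an $\mb E$-linear projection, and let $\eta'\in E$. The two operators
$$
\eta\mapsto(1-p)\pi[\xi,p\eta]\,,\qquad\eta\mapsto(1-p)\big[(1-\pi)[\xi,p\eta],\eta'\big]
$$
belong to $\mc R$, since in each case the map between $1-p$ and $p$ commutes with $z$. We have just seen that they kill all elements of low degree. By Lemma \ref{lem:cont} they vanish, and (a) is proved.

Finally, let $\xi\in E\cap\Gamma$, and write $\xi=\zeta+\xi_+$ with $\zeta\in Z_{<0}$ and $\xi_+\in(L_+)_K$. Then $D_\xi=-\ad\zeta$, so $\zeta\in Z'$ by Proposition \ref{prop:key}. Hence $\xi_+\in\mf e_+$. Part (c) now follows from Lemma \ref{lem:E}. \qed

\section{Several solutions}\label{sec:6}

\subsection{Algebraic independence}\label{sec:6.1}

For a simple datum we write $L(K)=L\otimes_{\mb F[z^{\pm1}]}K(z)$.

\begin{definition}\label{def:darboux}
Let $q_1,q_2$ be solutions for two simple data, with Lie algebras $L^1,L^2$. They are \emph{Darboux equivalent} if, for some differential field $K$ containing both, there are constants $\alpha\neq0$ and $\beta$ in $K$ and an isomorphism of Lie algebras over $K$,
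$$
\Phi:L^1(K)\to L^2(K)\,,\qquad\Phi(z_1\xi)=(\alpha z_2+\beta)\Phi(\xi)\,,
$$
which commutes with $\nabla_x$ and $\nabla_t$.
\end{definition}

In other words, up to an affine change of the spectral parameter, the two Lax pairs are related by a rational gauge transformation, possibly outer. Miura maps and the classical Darboux transformations are examples.

\begin{theorem}\label{thm:indep}
Let $q_1,\dots,q_n$ be solutions, in one differential field, of simple dispersive Drinfeld--Sokolov equations. Assume that each is generic over $k$. Then their coordinates are differentially algebraically dependent over $k$ if and only if $q_i$ and $q_j$ are Darboux equivalent for some $i\neq j$. In that case $k\langle q_i,q_j\rangle$ has finite transcendence degree over $k\langle q_i\rangle$.
\end{theorem}
\begin{proof}
Suppose that $q_1,q_2$ are Darboux equivalent, and extend $\Phi$ to the completions. By \eqref{eq:normal}, $Z$ consists of the $\xi$ for which the degrees of $\nabla_x^N\xi$, $N\geq0$, are bounded. Hence $\Phi(Z^1)=Z^2$. Let $K_0$ be generated over $k\langle q_1\rangle$ by $\alpha$, $\beta$ and the finitely many coefficients of $\Phi$. A derivation $v$ of $K$ over $K_0$ commutes with $\Phi$ and preserves $Z^1$, so it preserves $Z^2$. By \eqref{eq:var}, $v(R^2)\in Z^2\cap M^2=0$. By Lemma \ref{lem:jets}, $v$ kills $k\langle q_2\rangle$. So every element of this field is algebraic over $K_0$. This proves the last assertion and the dependence.

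Conversely, suppose that the family is dependent. We may assume that all its proper subfamilies are independent; note that $n\geq2$. View $(q_1,\dots,q_n)$ as one solution for the direct sum of the data, and let $K$ and $E$ be attached to it. Then $E\neq M$ by Lemma \ref{lem:E}.

\smallskip
\emph{Step 1: $E$ projects onto $M^J=\bigoplus_{i\in J}M^i$ for every proper subset $J$.}
The subfamily $J$ is independent, so every element of its space $\mc J$ extends to a $k$-derivation of $K$. By Lemmas \ref{lem:jets} and \ref{lem:E}, the projection of $E$ contains a subspace of finite codimension of $M^J_{<0}$. Being an $\mb E$-subspace, it is all of $M^J$.

\smallskip
\emph{Step 2: all the equations have the same order.}
Otherwise write $M=M'\oplus M''$, where $M'$ corresponds to the largest order $m/\ell$. The operator $\nabla_t$ raises degrees by exactly $m$ on $M'$, and by less on $M''$. Lift the elements of an $\mb E$-basis of $M'$ with independent leading terms to $E$, and apply a high power of $\nabla_t$. This shows that $\gr E\supset\gr M'$. Let $F$ be the polynomial, of weight $w$, attached to $M'$ in the proof of Proposition \ref{prop:key}. Then $F(\nabla_x,\nabla_t)$ has order less than $w$ on $M'$. On $M''$ its symbol of order $w$ is a nonzero multiple of $a^{w/\ell}$. The same argument gives $\gr E\supset\gr M''$. So $E=M$, a contradiction.

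\smallskip
\emph{Step 3: $n=2$, and $\mf e$ is a graph.}
By Step 2, Theorem \ref{thm:main} applies. Each $\hL^i_K$ is absolutely simple over $K((z_i^{-1}))$. It is therefore simple over $K$, with centroid $K((z_i^{-1}))$. It is generated by $M^i$, since $M^i+[M^i,M^i]$ is an ideal. By Step 1, $\mf e$ projects onto every product of $n-1$ factors.

If $n\geq3$, then for all $\xi,\eta\in\hL^1_K$ the algebra $\mf e$ contains elements $(\xi,*,0,\dots,0)$ and $(\eta,0,*,\dots,*)$. Their bracket is $([\xi,\eta],0,\dots,0)$. So $\mf e$ contains the first factor and is the whole product, contrary to $E\neq M$. Thus $n=2$. The ideals $\mf e\cap\hL^i_K$ vanish for the same reason. Hence $\mf e$ is the graph of a $K$-isomorphism $\Phi:\hL^1_K\to\hL^2_K$ commuting with $\nabla_x$ and $\nabla_t$. It is semilinear for a $K$-isomorphism $\varphi$ of the centroids.

\smallskip
\emph{Step 4: $\Phi$ is rational.}
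Let $\mf p^i\subset(L^i_+)_K$ be the projection of $\mf e_+$, so that $\Phi(\mf p^1)=\mf p^2$. By Step 1 and Theorem \ref{thm:main}(c), $\gr_j\mf p^i\supset\mf m^i_j$ for $j\gg0$. By simplicity, $L^i=\mf m^i+[\mf m^i,\mf m^i]$. Multiplying by powers of $z_i$, we see that the components of $\mf m^i$ of large degree generate all components of $L^i$ of large degree. Hence $\mf p^i$ has finite codimension in $(L^i_+)_K$, and it spans $L^i(K)$ over $K(z_i)$.

Let $\kappa_i$ be the Killing form over $K((z_i^{-1}))$. We can choose $\xi\neq0$ with $\xi,z_1\xi\in\mf p^1$, and then $\eta\in\mf p^1$ with $\kappa_1(\xi,\eta)\neq0$. We get
$$
\varphi(z_1)=\frac{\kappa_2(\Phi(z_1\xi),\Phi\eta)}{\kappa_2(\Phi\xi,\Phi\eta)}\in K(z_2)\,.
$$
By symmetry $\varphi$ maps $K(z_1)$ onto $K(z_2)$. So $\varphi(z_1)$ is fractional linear, and $\Phi$ maps $L^1(K)$ onto $L^2(K)$. If $\varphi(z_1)$ had a finite value $c$ at infinity, then $\varphi(z_1-c+1)$ would be a square in $K((z_2^{-1}))$, while $z_1-c+1$ is not a square in $K((z_1^{-1}))$. Thus $\varphi(z_1)=\alpha z_2+\beta$. Multiplication by this element commutes with $\nabla_x$ and $\nabla_t$, so $\alpha$ and $\beta$ are constants.
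\end{proof}

\subsection{One function determines the solution}\label{sec:6.2}

\begin{corollary}\label{cor:one}
Let $q$ be a generic solution of a simple dispersive Drinfeld--Sokolov equation, and let $u\in k\langle q\rangle\setminus k$. Then $k\langle q\rangle$ has finite transcendence degree over the field generated over $k$ by the derivatives $\partial_x^i\partial_t^ju$, $i,j\geq0$.
\end{corollary}
\begin{proof}
Let $K_1$ be the algebraic closure of that field in $K=k\langle q\rangle$. The field of fractions $K'$ of $K\otimes_{K_1}K$ is a differential field generated by two copies $q_1,q_2$ of $q$. They are generic, and they satisfy the nontrivial relation $u(q_1)=u(q_2)$. By Theorem \ref{thm:indep}, $K'$ has finite transcendence degree over $k\langle q_1\rangle$. This degree equals that of $K$ over $K_1$.
\end{proof}

In particular, no nonconstant differential substitution maps the equation to an evolution system in fewer than $r$ unknown functions.

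\section{The principal case: foldings of the Dynkin diagram}\label{sec:7}

We keep the notation of Example \ref{ex:principal}. Up to scalars, the only linear relations among the simple roots on $\mf h$ and among the $h_i$ are $\sum_ia_i\alpha_i=0$ and $\sum_ia_i^\vee h_i=0$, with positive coefficients. We have $\mf c_1=\mb F\Lambda$ and $\mf c_{-1}=\mb F\Lambda_-$, where $\Lambda_-=\sum_ia_i^\vee f_i$ is also regular semisimple.

A proper subset $J\subset I$ is a diagram of finite type. So there is a unique $h_J=\sum_{j\in J}c_jh_j$ with $\alpha_j(h_J)=2$ for all $j\in J$, and the $c_j$ are positive integers. Put $e_J=\sum_{j\in J}e_j$ and $f_J=\sum_{j\in J}c_jf_j$.

\begin{definition}\label{def:fold}
For a partition $\mc P$ of $I$ into at least two blocks, let
$$
\mf h_{\mc P}=\{y\in\mf h\mid\alpha_i(y)=\alpha_j(y)\text{ whenever $i$ and $j$ lie in the same block}\}\,.
$$
This space has dimension $|\mc P|-1$. We call $\mc P$ a \emph{folding} if $h_J\in\mf h_{\mc P}$ for every block $J$. It is \emph{compatible} with $A\in\mf c_m$ if $\mf h_{\mc P}$ is stable under $a^{-m}b$.
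\end{definition}

The \emph{type} of a solution is the subspace $\gr_0E\subset\mf h_K$, of dimension $\delta$.

\begin{theorem}\label{thm:fold}
Consider a principal dispersive datum. Every solution with $\delta\geq1$ has type $(\mf h_{\mc P})_K$ for a folding $\mc P$ compatible with $A$. In particular $\delta=|\mc P|-1$. Conversely, every such folding gives the type of a solution of the modified equation.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}, $\mf s=\gr\mf e+K\Lambda$ is a graded subalgebra of $L_K$. Put $E_0=\gr_0E$. Then $\mf s_0=E_0$, and $\mf s_1=[\Lambda,E_0]\oplus K\Lambda$ has dimension $\delta+1$. Partition $I$ according to the restrictions of the $\alpha_i$ to $E_0$. The space $\mf s_1$ is contained in the span of the $e_J$. It contains each $e_J$, because it is stable under $E_0$ and the $e_J$ are the weight components of $\Lambda$. So there are $\delta+1$ blocks, and $E_0=(\mf h_{\mc P})_K$ by comparing dimensions. Compatibility with $A$ holds since $\gr E$ is stable under $a^{-1}$ and $b$.

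The space $\mf s_{-1}$ is spanned by weight vectors for $E_0$. A weight vector has the form $y=\sum_{j\in J}y_jf_j$ for a block $J$. The roots $\alpha_j$, $j\in J$, take the same value on $[\Lambda,y]=\sum_{j\in J}y_jh_j\in E_0$. Hence $y$ is proportional to $f_J$. For the standard invariant form, $\mf m$ is orthogonal to $\Lambda$, whereas $(\Lambda|f_J)=\sum_jc_j(e_j|f_j)\neq0$. So $\mf s_{-1}$ strictly contains the $\delta$-dimensional space $\gr_{-1}E$. It must then contain all the $\delta+1$ vectors $f_J$. Thus $h_J=[\Lambda,f_J]\in E_0$, and $\mc P$ is a folding.

Conversely, let $\mc P$ be a folding compatible with $A$, and let $L'$ be generated by $\mf h_{\mc P}$ and the $e_J,f_J$. The $e_J$ and $f_J$ are weight vectors for $\mf h_{\mc P}$, and $[e_J,f_{J'}]=\delta_{JJ'}h_J$. Therefore $L'_0=\mf h_{\mc P}$. The $h_J$ are linearly dependent for reasons of dimension. So there are scalars $b_J$ with
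\begin{equation}\label{eq:marks}
a_j^\vee=b_Jc_j\quad\text{for all }j\in J\in\mc P\,,
\end{equation}
and $L'$ contains both $\Lambda$ and $\Lambda_-$. The operator $\ad\Lambda_-\ad\Lambda$ is zero on $\mf c$ and invertible on $\mf m$. Hence $L'=(L'\cap\mf c)\oplus(L'\cap\mf m)$, with $L'\cap\mf m=\bigoplus_{j\in\mb Z}a^j\mf h_{\mc P}$. By compatibility, $A$ normalizes $L'$.

It follows that, for $q$ with values in $\mf h_{\mc P}$, the series $\Theta$ and $V-A$ of Proposition \ref{prop:DS} have their components in $L'$. So the modified equation restricts to an evolution equation for such $q$. A generic solution of the restricted equation has $\delta=\dim\mf h_{\mc P}$, and all its $\xi_v$, $v\in\mc D$, have components in $L'$. Its type is therefore $(\mf h_{\mc P})_K$.
\end{proof}

The Miura map \cite{DS85} takes a solution of the modified equation to a solution of the equation of KdV type, from which it is recovered by solving ordinary differential equations. It preserves $\delta$, so the same values of $\delta$ occur for the equations of KdV type.

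\section{Two examples}\label{sec:8}

\subsection{Type $E_8$}

Every equation of the hierarchy with $m>1$ is dispersive, since the exponents are prime to $30$. We show that the only folding is the partition into points. By Theorem \ref{thm:fold}, every solution then has $\delta=0$ or $\delta=8$.

Name the nodes by their marks $a_i=a_i^\vee$. They form a chain $1,2,3,4,5,6$, with two branches $3'$ and $4',2'$ attached to $6$. By \eqref{eq:marks}, for $i$ in a block $J$ the number
$$
\alpha_i\Big(\sum_{j\in J}a_jh_j\Big)=\sum_{j\notin J,\ j\text{ adjacent to }i}a_j
$$
is nonzero and independent of $i$. For the block of the node $1$ it equals $2$. This value is possible only for $i=1,3,4'$. The node $3$ would force $4\in J$, and the node $4'$ would force $6\in J$. So $\{1\}$ is a block.

If $\{i\}$ is a block, the neighbours of $i$ form a union of blocks, because $h_i\in\mf h_{\mc P}$. Hence $\{2\},\dots,\{6\}$ are blocks, and $\{3',4'\}$ is a union of blocks. The remaining node $2'$ is then a block. So are its neighbour $4'$ and, finally, $3'$.

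\subsection{The Boussinesq equation and its analogues}

Let $L=\mf{sl}_n[z^{\pm1}]$ with $n$ odd, and let $A=\Lambda^2$. The equation of KdV type is $\partial_tP=[(P^{2/n})_+,P]$, for an operator $P=\partial^n+u_2\partial^{n-2}+\dots+u_n$. Let $\omega$ be a primitive $n$-th root of unity, and let $y_j\in\mf h$, $0<j<n$, be diagonal matrices with $\Lambda y_j=\omega^jy_j\Lambda$. Then
$$
a^{-2}b\,(y_j)=\frac{\omega^j+1}{\omega^j-1}\,y_j\,.
$$
These eigenvalues are nonzero and distinct. So, for a compatible folding, $\mf h_{\mc P}$ is spanned by some of the $y_j$, and it is stable under the rotation of the diagram $I=\mb Z/n\mb Z$. Thus $\mc P$ is the partition into the cosets of a proper subgroup. Conversely, these partitions are compatible foldings, by symmetry.

The possible values of $\delta\geq1$ are therefore exactly those for which $\delta+1$ divides $n$. For $n=3$ we conclude that a solution of the Boussinesq system is either generic or generates a field of finite transcendence degree.

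\end{document}
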